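\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Massive Vector Gauge Theory\\ from a Curved Matrix Derivative}

\vspace{10mm}
{\large\bf Abstract}
\end{center}

\noindent
A local gauge theory in $3+1$ dimensions is constructed in which the only field is the gauge potential and every mode is massive at tree level. The construction works for any compact semisimple group. It uses a constant one form matrix derivative which is not nilpotent; the nilpotent one of Lee and Ne'eman produces no gap. The action is polynomial, gauge and rotation invariant, ghost free, and superrenormalizable by power counting. Its vacua are classified, and in the vacuum given by the principal $su(2)$ subalgebra the gap is computed exactly. For an open set of couplings this vacuum is proved to be the unique classical ground state. More generally, a constant spatial one form is a fully massive vacuum of some local gauge theory if and only if it commutes with no generator. A Lorentz invariant local theory of the gauge potential alone has no fully massive constant vacuum.

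\newpage
\section*{I. Introduction}

The familiar ways of giving gauge bosons a tree level mass in four dimensions all need a field besides the gauge potential. The Higgs mechanism \cite{higgs} uses a scalar, as do its noncommutative versions \cite{cl,md}. The topological mechanism uses a two form, and its non-Abelian extension is obstructed \cite{bf}. In 1997, Lee \cite{lee} proposed to dispense with the extra field by adding a constant one form matrix to the exterior derivative, and Lee and Ne'eman \cite{ln} developed the proposal. Their $SU(2)$ model singles out a four vector $n_\mu$, and two of its three propagators take the massive form when $n\cdot p=0$. As we recall below, the model has no gap once all momenta are allowed.

Backgrounds of the gauge potential have been studied in several other settings. Commuting potentials generate masses along compact dimensions \cite{hos}. In the higher derivative models of Polonyi and Siwek \cite{ps} they act as chemical potentials for gauge bosons that stay massless. Noncommuting constant magnetic backgrounds need a source in Yang-Mills theory and have unstable modes \cite{bw}. An axion coupling can sustain the isotropic one, but a spin two tachyon remains, and Ref.~\cite{amk} is a recent study of whether a stochastic dressing removes it. The closest positive result known to us is on the lattice. In the theory of spin liquids, Wen \cite{wen} observed that noncollinear $SU(2)$ fluxes can act as Higgs fields and give a mass to all the emergent gauge bosons. We use that idea. We know of no earlier continuum theory of the gauge potential alone with a stable vacuum that is fully massive at tree level.

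Here we construct such a theory for every compact semisimple group. It keeps the shift-like symmetry of Refs.~\cite{lee,ln}. All of its modes have a gap at all momenta, and rotational symmetry survives. The massive vacuum is the global minimum of the energy without any tuning of couplings. The action is not boost invariant, and we prove that this cannot be avoided. All our results concern the classical theory and its tree level spectrum.

Section II reviews the nilpotent matrix derivative and gives a gauge independent test for mass. In Section III we construct the theory and find its vacua, its gap and its ground state. In Section IV we compare it with other local gauge theories and determine which of its features are necessary. Section V is the conclusion.

\section*{II. Nilpotent matrix derivative theory}

Let $G$ be a compact connected semisimple group, with Lie algebra $\g$ of dimension $N$. We fix a positive invariant inner product $\la\ ,\ \ra$ on $\g$ and extend it to a Hermitian one on $\g_{\mathbb C}$. Norms and inner products include a sum with plus signs over all free indices. We write
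\[
D_\mu=\partial_\mu+\ad A_\mu,\qquad F=dA+A^2,\qquad E_i=F_{0i},\qquad B_k=\tfrac12\epsilon_{kij}F_{ij}.
\]

\subsection*{1. The Lee-Ne'eman model}

The derivative of Refs.~\cite{lee,ln} is $d_t=d+[\sigma,\ \cdot\ ]$, with $\sigma=\sigma_\mu dx^\mu$ constant. For $\g$-valued $\sigma$, the condition $d_t^2=0$ means $[\sigma_\mu,\sigma_\nu]=0$. The Lagrangian is the square of $F_t=d_tA+A^2$, and it is invariant under the shift-like transformation
\begin{equation}
\delta A_\mu=\partial_\mu\varepsilon+[A_\mu,\varepsilon]+[\sigma_\mu,\varepsilon].
\label{shift}
\end{equation}
Since $d\sigma=\sigma^2=0$, we have
\[
F_t=d(A+\sigma)+(A+\sigma)^2,
\]
and (\ref{shift}) is the ordinary gauge transformation of $A+\sigma$. Thus, contrary to a remark in Section IV of Ref.~\cite{ln}, the model is Yang-Mills theory in the variable $A+\sigma$. For $\sigma_\mu=\frac i2 mn_\mu\tau_3$, the poles found there lie on the displaced light cones $(p\pm mn)^2=0$, which reach zero frequency.

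\subsection*{2. The dispersion polynomial}

A term quadratic in the potential is therefore no evidence of mass, and we need a better test. By a \emph{local gauge theory} we mean one whose real Lagrangian is a smooth function of $A_\mu$ and finitely many of its derivatives, with no explicit dependence on $x$, and whose field equations are gauge covariant. Terms of Chern-Simons type are allowed.

Let $A=\sigma$ be a constant solution, commuting or not. On plane waves $e^{ip\cdot x}$, with $p_\mu=(-\omega,k)$, the background derivative $D_\mu$ becomes $iP_\mu$, where
\[
P_\mu=p_\mu-i\ad\sigma_\mu .
\]
We regard $P$ as a map $\g_{\mathbb C}\to\g_{\mathbb C}^4$. The linearized field equation is $K(p)a=0$. Here $K$ is a $4N\times4N$ polynomial matrix, Hermitian for real $p$, and gauge covariance gives $KP=0$.

Take $p$ real with $P$ injective, and let the $3N$ columns of a matrix $U$ span a complement of ${\rm im}\,P$. The ratio
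\[
\Delta=\det(U^\dagger KU)\,/\,|\det(P,U)|^2
\]
does not depend on $U$, because $U\to UM+PM'$ multiplies numerator and denominator by $|\det M|^2$. Choosing the complements $a_0=0$, $a_1=0$ and $({\rm im}\,P)^\perp$, and denoting the restrictions of the form $K$ to them by $K_{(0)}$, $K_{(1)}$ and $K_\perp$, we get
\begin{equation}
\Delta(p)=\frac{\det K_{(0)}}{(\det P_0)^2}=\frac{\det K_{(1)}}{(\det P_1)^2}
=\frac{\det K_\perp}{\det P^\dagger P}.
\label{delta}
\end{equation}
The polynomial $\det P_0$ depends only on $p_0$, and $\det P_1$ only on $p_1$. They have no common factor, so $\Delta$ is a polynomial. It is the non-Abelian analogue of the covariant dispersion relation of Ref.~\cite{km}. At a real $p$ where $P$ is injective, $\Delta$ vanishes exactly when there is a plane wave solution that is not pure gauge.

We call $\sigma$ \emph{fully massive} if there is an $\omega_0>0$ such that $\Delta\neq0$ for all real $k$ and all complex $\omega$ with $|\omega|<\omega_0$. The Lee-Ne'eman model has $\Delta\propto[p^2(p+mn)^2(p-mn)^2]^2$, and each factor fails this test.

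\section*{III. Curved matrix derivative theory}

We now give up nilpotency, and let the constant one form matrix act on the vector index of the magnetic field.

\subsection*{1. Action and symmetry}

Let $s_i$ be the rotation generators, $(s_iv)_j=-\epsilon_{ijk}v_k$, so that $[s_i,s_j]=\epsilon_{ijk}s_k$. For $m>0$, define on $\g$-valued vectors
\begin{equation}
\nabla_i=D_i+ms_i,\qquad [\nabla_i,\nabla_j]=\epsilon_{ijk}(\ad B_k+m^2s_k).
\label{nabla}
\end{equation}
The term $m^2s_k$ is the curvature of the matrix derivative. Put
\[
R_i=\nabla_iB,\qquad\mbox{that is,}\qquad R_{ij}=D_iB_j-m\epsilon_{ijk}B_k .
\]
Our Lagrangian is
\begin{align}
{\cal L}&=\frac1{2g^2}\Big(|E|^2-\frac1{2m^2}|R|^2\Big)\label{L}\\
&=\frac1{2g^2}\Big(|E|^2-|B|^2+\frac1m\la B,D\times B\ra-\frac1{2m^2}|DB|^2\Big).\nonumber
\end{align}
It is the Yang-Mills Lagrangian with two further terms, the first of which is parity odd. It is invariant under gauge transformations, translations and rotations.

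Time derivatives and $A_0$ enter only through $|E|^2$. The constraints are therefore those of Yang-Mills theory, with Gauss law $D_iE_i=0$, and the nonlinear theory has $2N$ degrees of freedom per point. Its Hamiltonian,
\[
H=\frac1{2g^2}\int d^3x\,\Big(|E|^2+\frac1{2m^2}|R|^2\Big),
\]
is nonnegative, and there is no ghost.

The theory belongs to the class of anisotropic gauge theories of Ho\v rava \cite{hor} and Anselmi \cite{ans}. Give weight one to $\partial_i,A_i$ and weight two to $\partial_0,A_0$. Then every operator in (\ref{L}) has weight at most six and $g^2$ has weight one, so the theory is superrenormalizable by their power counting.

\subsection*{2. Vacua}

Zero energy requires $E=R=0$. From (\ref{nabla}) we have the identity
\begin{equation}
\epsilon_{kij}\nabla_iR_j=X_k,\qquad X_{kl}\equiv[B_k,B_l]-m^2\epsilon_{kln}B_n ,
\label{X}
\end{equation}
where $\nabla_i$ acts only on the index inherited from $B$. Hence $R=0$ implies that $t_i=B_i/m^2$ obeys
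\begin{equation}
[t_i,t_j]=\epsilon_{ijk}t_k
\label{su2}
\end{equation}
at every point. Set $A'_i=A_i-mt_i$. Then $D'_it_j=R_{ij}/m^2=0$, and so
\[
F_{ij}=F'_{ij}+m^2[t_i,t_j]=F'_{ij}+F_{ij}.
\]
Thus $A'$ is flat. On $\mathbb R^3$ we can gauge it to zero, after which the $t_i$ are constant and
\begin{equation}
A_i=\sigma_i=mt_i,\qquad A_0=0.
\label{vac}
\end{equation}
Conversely, any constant solution of (\ref{su2}) gives $B=m^2t$ and $R=0$. So \emph{the vacua on $\mathbb R^3$, up to gauge transformations, are the conjugacy classes of homomorphisms $su(2)\to\g$.} The same list is known for scalar vacua in matrix geometry \cite{dkm} and in mass deformed supersymmetric Yang-Mills theory \cite{vw}. Here it arises from the gauge potential alone.

The vacuum (\ref{vac}) is invariant under a rotation combined with a global gauge transformation. The fluctuation $a=A-\sigma$ transforms exactly as in (\ref{shift}).

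We shall use the following facts, due to Dynkin and Kostant \cite{kos}. After a conjugation, $t_3$ lies in a fixed Cartan subalgebra and $i\ad t_3$ has eigenvalue $0$, $\frac12$ or $1$ on each simple root vector. These eigenvalues determine the conjugacy class. There is a class, called \emph{principal}, for which they all equal $1$. Its centralizer in $G$ is the finite center of $G$. Under it $\g_{\mathbb C}$ splits into multiplets whose spins $j$ are the exponents of $\g$, and the smallest is $j=1$. For $SU(n)$ the principal $t_i$ form the irreducible $n$-dimensional representation, and $j=1,\dots,n-1$.

The fundamental coweights have nonnegative inner products with each other. It follows that $|t_3|$ is strictly larger for the principal class than for any other.

\subsection*{3. Mass spectrum}

We do the calculation in a more general form, which is needed in Section IV. Let $\Phi=(\Phi_\alpha)$ be finitely many linear combinations of the $F_{ij}$ and their spatial covariant derivatives. Let $\eta_i$ be constant real antisymmetric matrices acting on the index $\alpha$, and take
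\begin{equation}
{\cal L}=\frac1{2g^2}\big(|E|^2-|\nabla\Phi|^2\big),\qquad \nabla_i=D_i+\eta_i .
\label{Lgen}
\end{equation}
Suppose $\nabla\Phi=0$ on a constant background $\sigma$ with $\sigma_0=0$. The theory (\ref{L}) is the case $\Phi=B/(\sqrt2m)$, $\eta_i=ms_i$.

In this subsection $D$, $\nabla$ and $\Phi$ denote background quantities, and $\varphi$ is the variation of $\Phi$ linear in $a$. The quadratic Lagrangian is
\begin{equation}
2g^2{\cal L}_2=|\dot a_i-D_ia_0|^2-\big|\nabla_i\varphi+[a_i,\Phi]\big|^2 .
\label{L2}
\end{equation}
Assume that the matrix
\[
\mu=-\sum_\alpha(\ad\Phi_\alpha)^2
\]
is positive definite. Then $Q=\sum_iP_i^2$ is invertible at every real $k$. Indeed, $Q\varepsilon=0$ gives $[\sigma_i,\varepsilon]=-ik_i\varepsilon$. Every repeated commutator of the $\ad\sigma_i$ then annihilates $\varepsilon$. The $\ad\Phi_\alpha$ are combinations of such commutators, so $\mu\varepsilon=0$ and $\varepsilon=0$.

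We may therefore write, uniquely, $a_i=a_i^T+D_i\varepsilon$ with $D_ia_i^T=0$. Under the integral, the first term of (\ref{L2}) becomes $|\dot a^T|^2+|D(a_0-\dot\varepsilon)|^2$. The second term does not depend on $\varepsilon$, since $\nabla\Phi$ is covariant and vanishes on the background. The Gauss law sets $a_0=\dot\varepsilon$, leaving the $2N$ components of $a^T$.

The cross term in the potential now drops out. Since $\eta_i$ is antisymmetric, we can integrate by parts:
\[
\int\la\nabla_i\varphi,[a_i^T,\Phi]\ra
=-\int\la\varphi,\,[D_ia_i^T,\Phi]+[a_i^T,\nabla_i\Phi]\ra=0 .
\]
The squared frequencies are thus the eigenvalues of the $2N\times2N$ Hermitian matrix $\Omega(k)$ defined by
\begin{equation}
\la a^T,\Omega\,a^T\ra=|\nabla\varphi|^2+\la a^T,\mu\,a^T\ra .
\label{Omega}
\end{equation}
The first form of (\ref{delta}) gives $\Delta\propto\det(\omega^2-\Omega(k))$. So \emph{the background is fully massive, and at every momentum $\omega^2$ is at least the smallest eigenvalue of $\mu$.}

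Now return to (\ref{L}) and (\ref{vac}). Introduce the angular momenta
\[
L_i=i\ad t_i,\qquad S_i=is_i,\qquad J_i=L_i+S_i .
\]
On plane waves $\nabla_i=i(k_i-mJ_i)$, and the variation of $B$ is
\[
D\times a={\cal C}a,\qquad {\cal C}=S\cdot(k-mL).
\]
These operators do not mix different multiplets of $\g_{\mathbb C}$. On a multiplet of spin $j>0$, Eq.~(\ref{Omega}) reads
\begin{equation}
\la a^T,\Omega\,a^T\ra=\frac1{2m^2}\big|(k-mJ)\,{\cal C}a^T\big|^2+\frac{m^2}2\,j(j+1)\,|a^T|^2 .
\label{Omegaj}
\end{equation}

To see that the resulting bound is attained, take $k$ along the positive third axis, and take the state with $S_3=1$ and $L_3=j$. It is the only state of helicity $j+1$ in the multiplet. It is transverse, because $D_ia_i$ has no component of that helicity. It is therefore an eigenvector of $\Omega$. On it ${\cal C}=|k|-jm$, and
\begin{equation}
\omega^2=\frac{m^2}2j(j+1)+\frac{(|k|-jm)^2}{2m^2}\Big[\big(|k|-(j+1)m\big)^2+(j+1)m^2\Big].
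\label{top}
\end{equation}
The second term vanishes at $|k|=jm$. We conclude that \emph{the gap in a multiplet of spin $j>0$ is exactly $m\sqrt{j(j+1)/2}$. In the principal vacuum, for every $G$, all $2N$ modes satisfy}
\begin{equation}
\omega^2\geq m^2\quad\mbox{\emph{for all }}k,
\label{gap}
\end{equation}
\emph{and this bound is sharp.} The Coulomb propagator $Q^{-1}$ is also free of poles at real momenta, since $Q=(k-mL)^2\geq(|k|-jm)^2+jm^2$.

At $k=0$ the field $a$ splits into total spins $j+1$, $j$ and, for $j\geq1$, $j-1$. On these,
\begin{equation}
S\cdot L=j,\quad -1,\quad -(j+1),
\label{SL}
\end{equation}
respectively. The spin $j$ part consists of the pure gauge fields $[t_i,\varepsilon]$. For the other two, (\ref{Omegaj}) gives the rest energies
\begin{equation}
\omega^2_{j+1}=\tfrac12m^2\,j(j+1)^3,\qquad \omega^2_{j-1}=\tfrac12m^2\,j^3(j+1).
\label{rest}
\end{equation}
For $SU(2)$, the six polarizations of the gauge field form a quintet at $\omega=2m$ and a singlet at $\omega=m$. As a check, $A_i=f(x^0)t_i$ reduces (\ref{L}) to a multiple of $\dot f^2-f^4(f-m)^2/m^2$, whose frequency at $f=m$ is $m$.

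\subsection*{4. Ground state for general couplings}

In (\ref{L}) the couplings are tuned, and the principal vacuum is degenerate with $A=0$. We now remove both features. Put $\tau=\la B_1,[B_2,B_3]\ra$, and consider ${\cal L}=(|E|^2-V)/2g^2$ with
\begin{equation}
V=c_1|DB|^2+c_2\,\tau+c_3\la B,D\times B\ra+c_4|B|^2 .
\label{V}
\end{equation}
For simple $G$ this is, up to constants and total derivatives, the general gauge and rotation invariant polynomial potential of weight at most six.

Integration by parts and $D_iB_i=0$ give $\int|D\times B|^2=\int(|DB|^2+6\tau)$. Hence the potential
\begin{equation}
V=\lambda\big(|R|^2+\beta\,|D\times B-2mB|^2+\gamma W\big),\qquad W=2\tau-m^2|B|^2,
\label{V2}
\end{equation}
with $\lambda>0$, is equivalent to (\ref{V}) with
\[
(c_1,c_2,c_3,c_4)=\lambda\big(1+\beta,\ 6\beta+2\gamma,\ -m(2+4\beta),\ m^2(2+4\beta-\gamma)\big).
\]
At $\beta=\gamma=0$ the Jacobian of this map has absolute value $4\lambda^3m^2$. So $(\lambda,m,\beta,\gamma)$ are coordinates on a full neighborhood of the theory (\ref{L}) in the family (\ref{V}).

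On a vacuum (\ref{vac}) we have $W=-m^6|t_3|^2$. This is smallest for the principal class alone, and we call that value $W_*$. As a function of $B$, however, $W$ is cubic and unbounded below, so it is not evident that the energy has a minimum at all. What we need is the inequality
\begin{equation}
\int(W_*-W)\,d^3x\ \leq\ C_G\int|R|^2\,d^3x .
\label{key}
\end{equation}
We prove it for every smooth gauge field in every periodic box, with a constant $C_G>0$ that depends only on $\g$ and its inner product.

By rescaling $x$ we set $m=1$. Below, $C$ and $c$ denote positive constants independent of the field and of the box. Call a function $f$ on $\g^3$ \emph{controlled} if $\int f(B)\leq C\int|R|^2$ for all fields. We must show that $W_*-W$ is controlled.

Our tool is a chain rule. Let $u$ be a smooth equivariant map from $\g^3$ to a finite dimensional orthogonal representation of $G\times SO(3)$, and suppose its derivative $u'$ is bounded. Let $\hat\nabla_i=D_i+s_i$, with both terms taken in that representation. Equivariance gives $D_iu(B)=u'(B)D_iB$ and $s_iu(B)=u'(B)s_iB$. Therefore
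\begin{equation}
\hat\nabla_iu(B)=u'(B)R_i,\qquad |\hat\nabla u(B)|\leq C|R| .
\label{chain}
\end{equation}
We also write $w=(1+|B|^2)^{1/2}$. The proof has four steps.

\medskip
\noindent(1) \emph{The commutator $X$.} Let $Y=(Y_{kl}(B))$ be such a map, with values in $\g$-valued tensors of rank two. By (\ref{X}),
\[
\int\la X,Y\ra=-\int\epsilon_{kij}\la R_j,\nabla_iY_k\ra .
\]
Here $\nabla_iY_k$ differs from $(\hat\nabla_iY)_k$ only by the rotation of the index $k$, which is bounded by $C|Y|$. So (\ref{chain}) gives
\begin{equation}
\Big|\int\la X,Y\ra\Big|\leq C\int\big(|R|^2+|R|\,|Y|\big).
\label{test}
\end{equation}
Take $Y=X/w$, which has a bounded derivative because $X$ is a polynomial of degree two. Then $\la X,Y\ra=f_1\equiv|X|^2/w$ and $|Y|^2\leq f_1$. The last term of (\ref{test}) is at most $\frac12\int f_1+C\int|R|^2$. Thus $f_1$ is controlled.

\medskip
\noindent(2) \emph{Commuting fields.} Let $q$ be the number of positive roots of $\g$. Let $\pi(B)$ be the function
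\[
n\longmapsto{\rm Tr}\,\big(\ad(n\cdot B)\big)^{2q}
\]
on the unit sphere, minus its average over the sphere. It is gauge invariant and homogeneous of degree $2q$ in $B$, and it is a sum of spherical harmonics with $2\leq\ell\leq2q$. The map $u=\pi/w^{2q-1}$ is equivariant and has a bounded derivative.

Since $u$ is gauge invariant, $\hat\nabla u$ contains no gauge potential. On a Fourier mode of spin $\ell$,
\[
\hat\nabla^\dagger\hat\nabla=(k-S)^2\geq(|k|-\ell)^2+\ell\geq2 .
\]
Hence $2\int|u|^2\leq\int|\hat\nabla u|^2$, and by (\ref{chain}) $f_2\equiv|u|^2$ is controlled.

We claim that $\pi(B)\neq0$ if the $B_i$ commute and are not all zero. In that case they lie in a Cartan subalgebra, and the trace equals $2(-1)^q\sum_{l=1}^q(n\cdot v_l)^{2q}$. The vectors $v_l\in\mathbb R^3$ are the values of the positive roots on $B$, and they are not all zero. If $\pi(B)=0$, homogeneity gives
\[
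\sum_{l=1}^q(n\cdot v_l)^{2q}=\kappa\int_{S^2}(n\cdot v)^{2q}\,dv
\]
for all $n\in\mathbb R^3$, with $\kappa>0$. Choose unit vectors $y_l\perp v_l$, and apply $\prod_l(y_l\cdot\partial_n)^2$. The left side gives zero. The right side gives $\kappa\,(2q)!\int\prod_l(y_l\cdot v)^2dv>0$. This contradiction proves the claim.

\medskip
\noindent(3) \emph{Large fields.} There are $\rho,c>0$ such that
\begin{equation}
f_1+f_2\geq c|B|^2\qquad\mbox{for }|B|\geq\rho .
\label{large}
\end{equation}
Otherwise there would be a sequence with $|B|\to\infty$, $(f_1+f_2)/|B|^2\to0$ and $B/|B|\to b$, where $|b|=1$. Along it, $f_1/|B|^3\to\sum_{k,l}|[b_k,b_l]|^2$ and $f_2/|B|^2\to|\pi(b)|^2$. Both limits would vanish, contradicting step (2).

Let $\chi$ be a smooth function of $|B|$ with values in $[0,1]$, equal to $0$ for $|B|\leq\rho$ and to $1$ for $|B|\geq2\rho$. By (\ref{large}), $\chi|B|^2$ is controlled. Use (\ref{test}) with $Y_{kl}=\chi\,\epsilon_{kln}B_n$, for which
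\[
\la X,Y\ra=\chi\,(6\tau-2|B|^2),\qquad |Y|^2\leq2\chi|B|^2 .
\]
It shows that $-\la X,Y\ra$ is controlled. Since $W_*<0$, we have
\[
\chi\,(W_*-W)\leq-\chi W=\tfrac13\big(\chi|B|^2-\la X,Y\ra\big),
\]
so $\chi(W_*-W)$ is controlled.

\medskip
\noindent(4) \emph{Bounded fields.} We show that $W_*-W\leq C|X|^2$ on the ball $|B|\leq2\rho$. By compactness it suffices to do so near each point. This is clear where $X\neq0$. Near a zero of $X$ that is not principal, $W_*-W$ is negative.

It remains to consider a principal point $B=t$. We have $\partial W/\partial B_n=\epsilon_{nkl}X_{kl}$, so the $G$-orbit of $t$ consists of critical points of $W$. The Hessian at $t$ is the map
\[
b_n\longmapsto2\epsilon_{nkl}[t_k,b_l]-2b_n,\qquad\mbox{that is,}\qquad-2(S\cdot L+1).
\]
By (\ref{SL}) its eigenvalues are $-2(j+1)$, $0$ and $2j$, with $j\geq1$. Its kernel is the set of vectors $[t_i,\varepsilon]$, which is the tangent space to the orbit. At a small distance $\delta$ from the orbit we therefore have $|X|\geq c\delta$ and $|W-W_*|\leq C\delta^2$, as required.

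On the ball, $|X|^2\leq Cf_1$. Hence $(1-\chi)(W_*-W)\leq Cf_1$ everywhere, and this function is controlled. Together with step (3), this proves (\ref{key}).

\medskip
We apply the inequality to (\ref{V2}). Since $(D\times B-2mB)_k=\epsilon_{kij}R_{ij}$, the square of this vector is at most $2|R|^2$. For $\gamma>0$ we obtain
\begin{equation}
\int(V-\lambda\gamma W_*)\geq\lambda\theta\int|R|^2,\qquad\theta\equiv1-2|\beta|-C_G\gamma .
\label{coercive}
\end{equation}
Suppose $\theta>0$. The left side vanishes on the principal vacuum, which is therefore a global minimum. Any other minimum has $R=0$, and then $W=W_*$. By subsection 2 it has the form $A'+mt$, with $t$ principal and $A'$ a flat connection preserving $t$. The holonomies of $A'$ are thus central.

Both sides of (\ref{coercive}) vanish at the principal vacuum, so their second variations there obey the same inequality. Every plane wave is periodic in some box, and the kinetic term is unchanged. Hence the new frequency matrix is at least $2\lambda\theta m^2\,\Omega(k)$. With (\ref{gap}), this gives our main result.

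\medskip
\noindent\emph{Let $G$ be compact, connected and semisimple, and let $\lambda,m,\gamma>0$ and $2|\beta|+C_G\gamma<1$. In every periodic box, the principal vacuum $A_i=mt_i$ is the unique classical ground state of the theory (\ref{V2}), up to gauge transformations and holonomies in the finite center of $G$. All $2N$ modes about it satisfy $\omega^2\geq2\lambda\theta m^4$ at every momentum. These theories include a nonempty open set of the couplings $(c_1,c_2,c_3,c_4)$.}

\section*{IV. Comparison with other gauge theories}

The theory of Section III differs from Yang-Mills theory in three ways. Its background does not commute, its action is not boost invariant, and its Lagrangian contains derivatives of the field strength. We examine these in turn, and then compare with the Higgs mechanism.

\subsection*{1. Other constant backgrounds}

Let $\sigma$ be a constant solution of any local gauge theory. Let $\mathfrak z\subset\g$ be the set of elements commuting with all $\sigma_\mu$, and suppose $r=\dim\mathfrak z>0$. For $z\in\mathfrak z$ and constant $\xi_\mu$, the field $\sigma_\mu+\xi_\mu z$ is the gauge transform of $\sigma$ by $\exp(\xi_\mu x^\mu z)$. It is again a constant solution, so $K(0)$ annihilates $\xi_\mu z$.

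Let $p\neq0$ be real and small, with Euclidean norm $|p|$. The matrix $P^\dagger P$ equals $|p|^2$ on $\mathfrak z$, and it stays positive definite on $\mathfrak z^\perp$ as $p\to0$. Thus $\det P^\dagger P\geq c|p|^{2r}$. The vectors $\xi_\mu z$ with $\sum_\mu\xi_\mu p_\mu=0$ span a subspace of $({\rm im}\,P)^\perp$ of dimension $3r$, on which $K(p)=O(|p|)$. In an orthonormal basis adapted to this subspace, $K_\perp$ has $3r$ columns of order $|p|$, and the others are bounded. The last form of (\ref{delta}) gives
\begin{equation}
\Delta(p)=O(|p|^{3r-2r})=O(|p|^r).
\label{order}
\end{equation}
So $\Delta(0)=0$, and $\sigma$ is not fully massive. Unless $\Delta$ vanishes at $k=0$ for all $\omega$, Hurwitz's theorem gives a root $\omega(k)$ that tends to zero with $k$. In three dimensions the exponent would be $2r-2r=0$, which leaves room for a topological mass \cite{djt}.

A nilpotent matrix derivative has commuting $\sigma_\mu$, so $r\geq{\rm rank}\,G$. No choice of local action can make such a background fully massive.

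Conversely, suppose $\sigma_0=0$ and $\mathfrak z=0$. Let $\mathfrak h$ be the subalgebra generated by the $\sigma_i$. Like any subalgebra of $\g$, it is the sum of its center and $[\mathfrak h,\mathfrak h]$. The center lies in $\mathfrak z$, so $\mathfrak h=[\mathfrak h,\mathfrak h]$. Hence $\mathfrak h$ is spanned by the commutators
\[
[\sigma_{i_1},\dots[\sigma_{i_n},[\sigma_j,\sigma_k]]\dots]
=D_{i_1}\cdots D_{i_n}F_{jk}\big|_{A=\sigma},\qquad n\geq0 .
\]
Choose linear combinations $\Phi_\alpha$ of the fields $D_{i_1}\cdots D_{i_n}F_{jk}$ whose values at $\sigma$ form an orthonormal basis $h_\alpha$ of $\mathfrak h$. Set
\[
(\eta_i)_{\alpha\alpha'}=-\la[\sigma_i,h_\alpha],h_{\alpha'}\ra .
\]
These matrices are antisymmetric, and $\nabla\Phi=0$ at $\sigma$. The kernel of $\mu$ is $\mathfrak z=0$. Thus the calculation following (\ref{Lgen}) applies, and we have a complete criterion.

\medskip
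\noindent\emph{A constant spatial one form $\sigma$ is a fully massive solution of some local gauge theory if and only if no nonzero element of $\g$ commutes with all its components. When this holds, the theory can be chosen polynomial and ghost free, with nonnegative energy that vanishes at $\sigma$.}

\subsection*{2. Lorentz invariant theories}

Suppose that the field equations are Lorentz covariant and that $\sigma$ is a fully massive constant solution. By (\ref{order}), $\mathfrak z=0$, so $P(0)$ is injective. Since $\Delta(0)\neq0$, every constant solution of the linearized equation has the form $[\sigma_\mu,\varepsilon]$. Such a variation preserves all the inner products $\la\sigma_\mu,\sigma_\nu\ra$.

A boost along the $i$th axis maps constant solutions to constant solutions. It gives the linearized solution $\delta\sigma_0=\sigma_i$, $\delta\sigma_i=\sigma_0$. Therefore, for each $i$,
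\[
0=\delta\la\sigma_0,\sigma_i\ra=|\sigma_i|^2+|\sigma_0|^2 .
\]
Then $\sigma=0$, which contradicts $\mathfrak z=0$. Thus \emph{no Lorentz invariant local gauge theory in four dimensions, of any derivative order, has a fully massive constant solution.}

\subsection*{3. Lagrangians built from the field strength alone}

Let ${\cal L}(E,B)$ be any smooth gauge and rotation invariant function, and suppose that (\ref{vac}) is a solution with $\mathfrak z=0$. The background value $Z$ of $\partial{\cal L}/\partial B$ has $J=0$, because the background is invariant under $J$. The field equation gives ${\cal C}Z=0$ at $k=0$. By (\ref{SL}), ${\cal C}=2m$ on vectors with $J=0$, so $Z=0$. For static fluctuations with $a_0=0$, the quadratic action then depends on $a$ only through ${\cal C}a$.

Let $j$ be the largest spin in $\g_{\mathbb C}$, and take $\omega=0$ and $|k|=jm$. The matrix $K$ preserves the subspace of helicity $j+1$. On that subspace $a_0=0$ and ${\cal C}=0$, so $K$ vanishes there. These modes are not pure gauge, since no gauge parameter has helicity $j+1$. Also $P$ is injective, since $Q$ is invertible. Hence $\Delta=0$ at this momentum, and \emph{no such Lagrangian makes (\ref{vac}) fully massive.}

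The offending mode changes the potential without changing the field strength, so it is a linearized case of the Wu-Yang ambiguity \cite{wy}. The covariant derivative of $B$ does detect it, through the term $[a_i,B]$. In our theory it is the mode at the minimum of (\ref{top}).

\subsection*{4. The Higgs mechanism}

In the Higgs and Connes-Lott theories the mass matrix comes from the square of the covariant derivative of a scalar. Eq.~(\ref{Omega}) has the same structure, with the magnetic field in place of the scalar. The matrix $ms_i$ is what allows a noncommuting field to satisfy $\nabla B=0$. By (\ref{X}), its curvature also fixes the size of the condensate, a task performed by the potential in the Higgs theory.

The counting of states is different. The Higgs mechanism supplies a third polarization for each broken generator. Here no states are added. The $2(2j+1)$ polarizations of a color multiplet rearrange into the two rotation multiplets (\ref{rest}), of dimensions $2j+3$ and $2j-1$. This is possible because the unbroken rotations act on color as well as on space.

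\section*{V. Conclusion}

A constant one form matrix derivative can give mass to all the gauge fields of a compact semisimple group, with the gauge symmetry of the action intact and no scalar field, provided that it is not nilpotent. For the Lagrangian (\ref{L}) we found all the vacua and the exact gap. For an open set of nearby couplings, inequality (\ref{key}) shows that the fully massive principal vacuum is the classical ground state, with a gap bounded below independently of the volume. We also determined exactly which constant spatial backgrounds can be made fully massive.

The price is the loss of boost invariance, which no local theory of the gauge potential with a fully massive constant vacuum can avoid. In our model it is visible in the dispersion relation (\ref{top}), whose frequency grows as $k^2$ at large momentum. We have not computed loop corrections, and we make no claim about the nonperturbative quantum theory.

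\end{document}
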